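\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,latexsym,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\mh}{\mathbb}
\newcommand{\mr}{\mathrm}
\newcommand{\mc}{\mathcal}
\newcommand{\mf}{\mathfrak}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\Hom}{\mr{Hom}}
\newcommand{\Ext}{\mr{Ext}}
\newcommand{\Ind}{\mr{Ind}}
\newcommand{\diag}{\mr{diag}}
\newcommand{\inp}[2]{\langle #1 , #2 \rangle}

\begin{document}

\begin{center}
\LARGE \textbf{Homology and representation rings of\\ Drinfeld's graded Hecke algebras}\\[5mm]
\normalsize Claude. Autonomous unpublished manuscript\\[8mm]
\end{center}
\textbf{Abstract.}\\
Solleveld proved that the homology of Lusztig's graded Hecke algebras does not depend on
the parameters, and that certain modules restrict to a $\Q$-basis of the representation ring
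of the Weyl group. We consider the graded Hecke algebras that Drinfeld attached to an
arbitrary finite linear group, and determine exactly for which of them both conclusions hold
(the second for all parabolic subgroups, and for modules taken up to deformation).
The answer includes all complex reflection groups, with all parameters. For every such group
we construct a $\Z$-basis of the representation ring whose members extend to all its graded
Hecke algebras.

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

Let $G$ be a finite group of linear transformations of a complex vector space $\mf t$.
Drinfeld \cite{Dri} deformed the crossed product $G \ltimes S(\mf t^*)$ by imposing relations
\[
[x,y] = {\textstyle \sum_{g \in G}} \, \kappa_g (x,y) \, g \qquad x,y \in \mf t^* .
\]
The resulting algebra $\mh H_\kappa$ is called a graded Hecke algebra if it has the
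Poincar\'e--Birkhoff--Witt property. Ram and Shepler \cite{RaSh} showed that Lusztig's graded
Hecke algebras are of this form. They also found many others, and proposed the study of their
representations. The Coxeter groups $F_4, H_3$ and $H_4$ have three Drinfeld parameters each,
against two, one and one in Lusztig's construction. The dihedral group $I_2 (m)$ has
$\lfloor (m-1)/2 \rfloor$, and there are infinitely many non-real examples.

Solleveld \cite{Sol1} proved two theorems about Lusztig's algebras. The first says that their
Hochschild, cyclic and periodic cyclic homologies are those of $W \ltimes S(\mf t^*)$. The second,
for crystallographic root systems and real parameters, says that the irreducible tempered modules with
real central character restrict to a $\Q$-basis of the representation ring $R(W)$. Later he
obtained a $\Z$-basis \cite{Sol2}, unitriangularity under a condition in type $F_4$ \cite[\S 6]{Sol3},
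and a twisted version of the first theorem \cite{Sol4}. Ciubotaru and He \cite{CiHe} treated the
cocenter for complex parameters. All this work uses the subalgebra $S(\mf t^*)$ and
parabolic induction, which Drinfeld's construction does not provide.

To state the second theorem without temperedness, let $\pi_0 R(\mh H)$ be the Grothendieck
group of finite dimensional $\mh H$-modules, modulo differences of modules in the same connected
component of the variety of $n$-dimensional modules. Restriction to $G$ is well-defined on this group.
We say that $\kappa$ is of \emph{reflection type} if $\kappa_1 = 0$ and, for each $g$ with
$\kappa_g \neq 0$, the pointwise stabilizer of $\mf t^g$ is not contained in $SL(\mf t)$. For a
parabolic subgroup $P \subset G$, that is, the isotropy group of a point of $\mf t$, let
$\mh H_\kappa (P)$ be the graded Hecke algebra of $P$ with parameter $(\kappa_g)_{g \in P}$.

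\begin{thm}\label{thm:0.1} (See Theorems \ref{thm:flat} and \ref{thm:res} and Proposition \ref{prop:converse}.)\\
For any finite group $G \subset GL(\mf t)$ and any graded Hecke algebra $\mh H_\kappa$ of $G$, the
following are equivalent.
\begin{description}
\item[a)] $\kappa$ is of reflection type.
\item[b)] For all $n$ there is an isomorphism of graded vector spaces
\[
\mr{gr} \, HH_n (\mh H_\kappa) \cong HH_n (G \ltimes S(\mf t^*)) .
\]
\item[c)] For every parabolic subgroup $P$, including $G$ itself, restriction is an isomorphism
\[
\pi_0 R(\mh H_\kappa (P)) \otimes_\Z \Q \longrightarrow R(P) \otimes_\Z \Q .
\]
\end{description}
In that case \textup{b)} also holds for cyclic homology, $\C[G] \to \mh H_\kappa$ induces an isomorphism
on periodic cyclic homology, and there are simple $\mh H_\kappa$-modules whose restrictions form a
$\Q$-basis of $R(G) \otimes_\Z \Q$.
\end{thm}

Condition a) holds for Lusztig's algebras and their extensions by diagram automorphisms. It holds
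for every parameter if $G$ is a complex reflection group with $\mf t^G = 0$. For such
groups we prove more. The basis can be taken over $\Z$, it can be chosen independently of
$\kappa$, and tempered modules reappear.

\begin{thm}\label{thm:0.2} (See Theorem \ref{thm:basis}.)\\
Let $W$ be a finite complex reflection group with $\mf t^W = 0$. There is a $\Z$-basis of $R(W)$,
each member of which is the restriction of an $\mh H_\kappa$-module for \emph{every} parameter $\kappa$.
If $W$ is real, irreducible and of rank at least three, this basis consists of restrictions of tempered
modules with real central character of one of Lusztig's algebras.
\end{thm}

We do not prove that this basis is unitriangular in general. It is so in rank two, for the non-real
groups and in the simply laced types, and there it yields a Springer correspondence for
every $\kappa$. In the remaining types the question is reduced to a single algebra of Lusztig, but
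not settled here. Also, the injectivity in Theorem \ref{thm:0.1}.c is only proved over $\Q$.

As in \cite{Sol1}, we filter by degree and show that all homology classes of the crossed product
survive. There this is done with cycles from $S(\mf t^*)$. For real groups we use instead an
anti-involution, known for Lusztig's algebras from \cite{BaCi}, which acts on $HH_n$ as $(-1)^n$.
The linear forms on $\pi_0 R(\mh H)$ correspond to the global sections of the sheaf introduced in
\cite{Sol1}, and we determine them by \'etale descent.

Section 1 collects facts about crossed products. In Section 2 we show that an algebra of reflection type
is built from a short list of factors, and in Section 3 we construct modules for the factors of rank two
and the non-real ones. Sections 4 and 5 contain the proof of Theorem \ref{thm:0.1}. In Section 6 we
deform tempered modules away from Lusztig's parameters and obtain Theorem \ref{thm:0.2}.

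\section{Crossed product algebras}

Fix a finite group $G \subset GL(\mf t)$ and a $G$-invariant Hermitian form on $\mf t$. The algebra
$A = G \ltimes S(\mf t^*)$ is graded, with $\mf t^*$ in degree one, and its centre is $\mc O(\mf t)^G$.
By results of Brylinski and Nistor, see \cite[Section 1]{Sol1},
\begin{equation}\label{eq:HH}
HH_n (A) = \Big( \bigoplus\nolimits_{g \in G} \Omega^n (\mf t^g) \Big)^G .
\end{equation}
We call the summand $\Omega^* (\mf t^g)^{Z_G (g)}$ the sector of $g$. Connes' operator $B$ is the
De Rham differential, and the shuffle product with the homology of the centre is the wedge product.
For $x_i \in (\mf t^*)^g$ and $f \in S((\mf t^*)^g)$, the average of the form $f \, dx_1 \cdots dx_n$ on
$\mf t^g$ is represented, up to a constant, by the cycle
\begin{equation}\label{eq:cycle}
{\textstyle \sum_{\pi \in S_n}} \mr{sgn}(\pi) \, g f \otimes x_{\pi (1)} \otimes \cdots \otimes x_{\pi (n)} .
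\end{equation}
The cohomology $HH^1 (A)$ is the space of $G$-invariant polynomial vector fields \cite{GiKa}. The vector
field of a derivation that kills $\C[G]$ is the coefficient of $1 \in G$ in its values on $\mf t^*$.

A finite dimensional $A$-module with central character $G \nu$ is induced from $G_\nu \ltimes S(\mf t^*)$.
If it is simple, it has the form $M = \Ind (\sigma \otimes \C_\nu)$ with $\sigma$ an irreducible representation
of $G_\nu$, and the Koszul resolution gives
\begin{equation}\label{eq:ext}
\Ext^n_A (M,M) = \Hom_{G_\nu} (\Lambda^n \mf t^* \otimes \sigma , \sigma) .
\end{equation}
In particular:
\begin{equation}\label{eq:orbit}
\parbox{0.85\textwidth}{if $\mf t^*$ acts nontrivially on a simple $A$-module, then the dimension of that module is at
least the cardinality of a nonzero $G$-orbit in $\mf t$.}
\end{equation}

\section{Graded Hecke algebras}

Let $\kappa = (\kappa_g)_{g \in G}$ be a family of alternating forms on $\mf t^*$. The algebra
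$\mh H = \mh H_\kappa$ is generated by $\C[G]$ and $\mf t^*$, subject to
\[
g x g^{-1} = g(x), \qquad [x,y] = \kappa (x,y) := {\textstyle \sum_g} \, \kappa_g (x,y) g .
\]
It is filtered by degree. By \cite[Section 1]{RaSh} its associated graded algebra is $A$ if and only if $\kappa$ is
$G$-equivariant and, for every $g \neq 1$ with $\kappa_g \neq 0$, the kernel of $\kappa_g$ is $(\mf t^*)^g$ and
has codimension two. We call such a $\kappa$ a parameter, and the set of these $g$ its support.
For $g$ in the support, equivariance implies that
\begin{equation}\label{eq:adm}
\text{every element of } Z_G (g) \text{ has determinant one on the plane } (\mf t^g)^\perp .
\end{equation}
Let $P_g$ be the pointwise stabilizer of $\mf t^g$.

\begin{defn}
A parameter is of reflection type if $\kappa_1 = 0$ and $P_g \not\subset SL(\mf t)$ for all $g$ in its support.
\end{defn}

This property passes to parabolic subgroups. If $G$ is a reflection group with $\mf t^G = 0$, every parameter has it,
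by \cite[Lemma 2.2]{RaSh} and Steinberg's theorem that parabolic subgroups are generated by reflections.

Let $\mc K$ be the vector space of parameters with $\kappa_1 = 0$, and $\mh H_{\mc K}$ the universal algebra over
$\mc O(\mc K)$. It is graded, with $\mc K^*$ in degree two, and free over $\mc O(\mc K)$. The next lemma extends a
theorem of Etingof and Ginzburg on symplectic reflection algebras \cite[\S 3]{EtGi}, compare also \cite{Geh}.

\begin{lem}\label{lem:centre}
Every homogeneous element of $\mc O(\mf t)^G$ lifts to a homogeneous central element of $\mh H_{\mc K}$.
Hence $\mh H_{\mc K}$ and its specializations are finite modules over finitely generated central subalgebras.
\end{lem}
\emph{Proof.}
Let $\mf m \subset \mc O(\mc K)$ be the ideal of the origin. Suppose that every homogeneous invariant $f$ has a
homogeneous $G$-invariant lift $\tilde f$ which is central modulo $\mf m^j$. For $j=1$ this is clear.
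The commutator with $\tilde f$ defines a class $\xi_f \in HH^1 (A) \otimes \mf m^j / \mf m^{j+1}$. By the induction
hypothesis, two such lifts differ by an $\mf m$-linear combination of such lifts plus an element of
$\mf m^j \mh H_{\mc K}$. So $\xi_f$ depends only on $f$. The map $f \mapsto \xi_f$ is a derivation,
and $\xi_f (f') = -\xi_{f'}(f)$.

Thus on the locus where $G$ acts freely there is a bivector field $\pi$ with $\xi_f = \pi (df, \cdot)$.
At a generic point of a reflection hyperplane $\alpha = 0$, there are invariants $f_2, \ldots, f_n$ such that
$d\alpha, df_2, \ldots, df_n$ is a basis of the cotangent space. Each $\pi (df_i, \cdot)$ is regular and $\pi$ is
alternating, so $\pi$ is regular there. By Hartogs' theorem $\pi$ is polynomial. Its coefficients are
homogeneous of degree $2 - 2j$, so $\pi = 0$ if $j > 1$. For $j = 1$, the coefficient of $1 \in G$ in
$[\tilde f, x]$ modulo $\mf m^2$ is $\sum_i \partial_i f \, \kappa_1 (x_i, x) = 0$.

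Hence $\xi_f = 0$, and $\tilde f$ can be corrected so that it becomes central modulo $\mf m^{j+1}$. For degree
reasons this process terminates for each $f$. The last assertion follows from the graded Nakayama lemma. $\qquad \Box$

\begin{lem}\label{lem:product}
Let $\kappa$ be of reflection type, and let $N$ be the normal subgroup generated by the $P_g$ with $g$ in the support.
Then $N = \prod_i N_i$ and $\mf t = \mf t^N \oplus \bigoplus_i \mf t_i$, where $N_i$ acts irreducibly on $\mf t_i$ and trivially
on the other summands. Each $P_g$ lies in one $N_i$, and $G$ permutes the $N_i$. Every $N_i$ is a reflection group,
or a subgroup of $GL_2$ not contained in $SL_2$.
\end{lem}
\emph{Proof.}
Regard $P = P_g$ as a subgroup of $GL_2$, acting on $\mf t_P = (\mf t^g)^\perp$. By \eqref{eq:adm} it is nonabelian and
contains no scalars except $\pm 1$. So the determinant descends to a nontrivial character $\chi$ of the image
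$\bar P \subset PGL_2$, which is dihedral, tetrahedral or octahedral. In the tetrahedral case every element of order three
has a lift which is a reflection, and these lifts generate $P$. In the other cases all lifts of involutions with $\chi = -1$
are reflections. Such involutions generate $\bar P$, unless $\bar P$ is dihedral of order $2n$ with $4 \mid n$ and $\chi$ is
nontrivial on its cyclic subgroup of order $n$.

Suppose we are in that exceptional case. Then $-1 \in P$ and 16 divides $|P|$. The preimage $C$ of the cyclic subgroup is the only
abelian subgroup of index two. It contains an element of determinant $-1$, but no reflection.
The reflections in $P$ still generate a group which is irreducible on $\mf t_P$.

We claim that every reflection $s \in G \setminus P$ has its root orthogonal to $\mf t_P$. If not, $Q = \langle P,s \rangle$ acts
irreducibly on a threedimensional space, and trivially on its orthogonal complement. The finite primitive subgroups of $PGL_3$ have
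order $36, 60, 72, 168, 216$ or $360$ \cite{Bli}, and $P$ embeds in $PGL_3$. So $Q$ is monomial. The group $P$ has a fixed vector and
more than six elements, so it is not transitive on the three axes. Hence it fixes one axis pointwise and $C$ is its diagonal subgroup.
Thus $Q$ contains $\diag (a,b,1)$ with $ab = -1$. The product of the three conjugates of this matrix under an element which permutes the
axes cyclically is $-1$. Then $-\diag (1,-1,-1) \in Q$ is a reflection in $C$, a contradiction.

Every plane $\mf t_{P_h}$ is spanned by the roots of an irreducible reflection group. By the claim, the plane of an exceptional $P$ is
therefore equal or orthogonal to each of them. The exceptional groups are direct factors of $N$, and the remaining $P_h$ generate a
reflection group. $\qquad \Box$
\\[2mm]

The list of groups in the next lemma belongs to the classification of Ram and Shepler. As its derivation is short, we include it.

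\begin{lem}\label{lem:list}
Let $W$ be an irreducible reflection group of rank at least three with a parameter $\kappa \neq 0$. Let $\gamma \in GL(\mf t)$ have finite order,
normalize $W$ and fix $\kappa$. Then one of the following holds.
\begin{description}
\item[a)] $W$ is real, and $\gamma \in W \delta$ for an automorphism $\delta$ of the Coxeter diagram, or $W$ has type $F_4$ and
$\gamma \in i W \delta$ with $\delta \neq 1$.
\item[b)] $W = G_{24}$ and $\gamma \in W$.
\item[c)] $W = G(m,m,3)$, or $m$ is even and $W = G(m,m/2,3) = \pm G(m,m,3)$. Here $m \geq 4$, $3 \nmid m$, the support lies in
$G(m,m,3)$ and $\gamma \in \pm W$.
\end{description}
\end{lem}
\emph{Proof.}
By \eqref{eq:adm} the centre of $W$ has order at most two. Among the non-real exceptional groups this leaves $G_{24}$ and $G_{33}$.
In $G_{33}$ every irreducible parabolic subgroup of rank two lies in a parabolic subgroup $G(3,3,3)$ \cite[Appendix C]{OrTe}, whose centre
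violates \eqref{eq:adm}. Let $W = G(m,p,n)$ with $m \geq 3$, and let $\zeta$ be a primitive $m$-th root of unity. The matrix
$\diag (\zeta,\zeta,\zeta^{-2},1,\ldots)$ excludes all $g \in G(m,p,2)$ from the support, so the support consists of conjugates of 3-cycles by diagonal
matrices. For $n \geq 4$ these are excluded by $\diag (\zeta,\zeta,\zeta,\zeta^{-3},1,\ldots)$. For $n = 3$ the centre has order
$\gcd (3,p) \, m/p$, which gives c).

The normalizer of $W$ is generated by $W$, the scalars and, in the real case, the diagram automorphisms, see \cite[Chapter 12]{LeTa}.
(In case c) it is $\C^\times G(m,1,3)$, which equals $\C^\times W$ because $3 \nmid m$.) A scalar $z$ fixes $\kappa$ only if $z = \pm 1$, and for real $W$ the scalar $-1$ lies in a
coset $W \delta$. In the simply laced types $\mc K$ is the line spanned by Lusztig's parameter \cite[\S 2A and \S 3]{RaSh}, on which every $\delta$ acts
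trivially. In type $F_4$ we have $\delta^2 = 1$, so $z \delta$ can fix $\kappa$ only if $z^4 = 1$. $\qquad \Box$

\section{Some representation theory}

We say that a representation $\tau$ of $G$ extends to $\mh H_\kappa$ if it is the restriction of an $\mh H_\kappa$-module.
This means that there is a $G$-map $a : \mf t^* \otimes \tau \to \tau$ whose commutator $[a,a]$ equals the action of $\kappa$ in
\[
E(\tau) := \Hom_G (\Lambda^2 \mf t^* \otimes \tau , \tau) .
\]
If $E(\tau) = 0$, one can take $a = 0$. The rank two argument below is modelled on the deformed preprojective algebras of \cite{CBH}.

\begin{prop}\label{prop:small}
Let $G$ be a finite subgroup of $GL_2$ not contained in $SL_2$, or one of the groups in Lemma \ref{lem:list}.b and c. There are an ordering of
$\mr{Irr}(G)$ and representations
\[
\tau_\rho = \rho \oplus (\text{irreducible representations preceding } \rho) \qquad \rho \in \mr{Irr}(G)
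\]
which extend to $\mh H_\kappa$ for every $\kappa$.
\end{prop}
\emph{Proof.}
\emph{Rank two.} The character $D = \Lambda^2 \mf t^*$ is nontrivial. Call $\rho$ stable if $D \otimes \rho \cong \rho$. The trivial
representation is not stable and $\mf t^*$ is faithful. So there is a sequence of irreducibles $\rho = \rho_0, \ldots, \rho_l$ with
$\rho_{i+1} \subset \mf t^* \otimes \rho_i$ and $\rho_l$ not stable. Take $l$ minimal, order $\mr{Irr}(G)$ compatibly with $l$, and
put $\tau_\rho = \bigoplus_i \rho_i$.

For $i < l$ let $u_i : \mf t^* \otimes \rho_i \to \rho_{i+1}$ be a surjection. Contracting a section of $u_i$ with the wedge product gives a map
$v_i : \mf t^* \otimes \rho_{i+1} \to D \otimes \rho_i \cong \rho_i$. The component of $[u_i + v_i, u_i + v_i]$ in the line $E(\rho_i)$ is, up to sign, the
partial trace over $\mf t^*$ of a projection onto $\rho_{i+1}$. Hence it is nonzero. By Schur's lemma
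$E(\tau_\rho) = \bigoplus_{i<l} E(\rho_i)$. For $a = \sum_i (u_i + c_i v_i)$, the equation $[a,a] = \kappa$ in $E(\rho_i)$ involves only
$c_{i-1}$ and $c_i$, the latter with a nonzero coefficient. So these equations can be solved recursively.

\emph{The group $G_{24} = \{\pm 1\} \times PSL_2 (\mh F_7)$.} The character table shows that $E(\rho) = 0$ if $\dim \rho \leq 6$. It also shows that for
$\dim \rho \in \{7,8\}$ the space $E(\rho)$ is a line, and that there are nonzero maps $u : \mf t^* \otimes \rho \to \rho'$ and
$v : \mf t^* \otimes \rho' \to \rho$ with $\rho'$ irreducible of dimension six. For $a = u + cv$ the commutator $[a,a]$ is $c$ times a fixed element of $E(\rho)$.
That element is nonzero by \eqref{eq:orbit}, as nonzero orbits have at least 42 points. So $\rho \oplus \rho'$ extends.

\emph{The group $G(m,m,3)$.} The diagonal subgroup has character group $(\Z/m)^3 / \Z (1,1,1)$. Its weights in $\mf t^*$ are the basis vectors
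$\epsilon_i$, and those in $\Lambda^2 \mf t^*$ are the $-\epsilon_i$. The equation $w \theta - \theta = \epsilon_i$ has no solution if $w \in S_3$ is the identity
or a transposition. If $w$ is a 3-cycle it has exactly one, because $3 \nmid m$. These six solutions form the free orbit of $(u,-u,0)$, where $3u = 1$.
Thus $E(\rho) = 0$ for all irreducible $\rho$ but one, say $\rho_0$. This has dimension six, and both $E(\rho_0)$ and
$\Hom_G (\mf t^* \otimes \rho_0, \rho_0)$ are lines. If $a$ spans the latter, then $[a,a] \neq 0$ by \eqref{eq:orbit}, as nonzero orbits have at least $3m$
points. A multiple of $a$ makes $\rho_0$ into an $\mh H_\kappa$-module.

\emph{The group $\pm G(m,m,3)$, $m$ even.} Now $E(\rho) = 0$ except for the two extensions $\rho_0^+$ and $\rho_0^-$ of $\rho_0$. Their weights are the permutations of
$(u,-u,0)$ and of $(1+u,1-u,1)$, respectively, and $u$ is odd. Let $\nu$ be the third basis vector of $\mf t$. Consider the $G_\nu$-stable subspace on which
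$t_1 = \diag (-1,1,1)$ and $t_2 = \diag (1,-1,1)$ both act as $-1$. In $\rho_0^-$ it is zero. In $\rho_0^+$ it is a plane on which $G_\nu$ does not act by scalars.
If $\sigma$ is an irreducible constituent of that plane, then $\tau = \Ind_{G_\nu}^G \sigma$ contains $\rho_0^+$ once and does not contain $\rho_0^-$.

No nonzero vector of $\Lambda^2 \mf t^*$ is fixed by $t_1$ and $t_2$. By \eqref{eq:ext} the $A$-module $\Ind (\sigma \otimes \C_\nu)$ has no $\Ext^2$, so it deforms
along the family $\mh H_{r \kappa}$ over $\C[[r]]$. The set of $r \in \C$ for which $\tau$ extends to $\mh H_{r \kappa}$ is constructible, and therefore contains some
$r \neq 0$. After rescaling $\mf t^*$ we may take $r = 1$. To treat $\rho_0^-$, twist by the nontrivial character of $G / G(m,m,3)$. $\qquad \Box$

\section{The homology of graded Hecke algebras}

Let $\mc H$ be the Rees algebra of $\mh H$. It is the graded $\C[r]$-algebra with $\deg r = 1$ and relations $[x,y] = r^2 \kappa (x,y)$. We take its Hochschild homology
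over $\C[r]$. The degree $p$ part of $HH_n (\mc H)$ is the homology of the $p$-th filtered piece of the Hochschild complex of $\mh H$. Therefore
\begin{equation}\label{eq:rees}
HH_n (\mh H) = HH_n (\mc H) / (r-1), \qquad \mr{gr} \, HH_n (\mh H) = \big( HH_n (\mc H) / \text{torsion} \big) / r .
\end{equation}
Since $\mc H / r = A$, there are exact sequences
\begin{equation}\label{eq:bock}
0 \to HH_n (\mc H) / r \to HH_n (A) \to \ker \big( r : HH_{n-1} (\mc H) \to HH_{n-1}(\mc H) \big) \to 0 .
\end{equation}
Call a class in $HH_* (A)$ liftable if it comes from $HH_* (\mc H)$. Then $HH_* (\mc H)$ is torsion-free if and only if all classes are liftable, and in that case
$\mr{gr} \, HH_* (\mh H) \cong HH_* (A)$.

If a normal subgroup $N$ contains the support and $G/N$ is abelian, then $\mc H$ is graded by $G/N$. The sequence \eqref{eq:bock} then splits into summands
indexed by the cosets of $N$. This applies in particular to $N = G \cap SL(\mf t)$. In the next three lemmas we assume that $\kappa_1 = 0$.

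\begin{lem}\label{lem:forms}
The space of liftable classes contains $HH_0 (A)$, and it is stable under $d$ and under multiplication by $f$ and $df$ for $f \in \mc O(\mf t)^G$.
It contains the sector of $g$ in each of the following cases:
\begin{description}
\item[a)] $\dim \mf t^g \leq 1$,
\item[b)] $Z_G (g)$ acts on $\mf t^g$ as a reflection group whose invariants are restrictions of $G$-invariants.
\end{description}
\end{lem}
\emph{Proof.}
Connes' operator acts on $HH_* (\mc H)$, and so does the Hochschild homology of the centre of $\mc H$. With Lemma \ref{lem:centre} this proves the first assertion.
In case a) all invariant 1-forms are exact. In case b) the invariant forms are generated by the $f$ and $df$, by Solomon's theorem \cite[Chapter 9]{LeTa}. $\qquad \Box$

\begin{lem}\label{lem:trace}
Let $c$ be a union of cosets of $G \cap SL(\mf t)$, and let $e \geq 1$ be such that every $g \in c$ has $\mf t^g = 0$ or $\dim \mf t^g \geq e$. Suppose that:
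\begin{itemize}
\item the quotient of $HH_1 (A)_c$ by the liftable classes has support of dimension less than $e$ in $\mf t / G$,
\item the restrictions of the finite dimensional $\mh H$-modules span $R(G) \otimes_\Z \Q$.
\end{itemize}
Then all classes in $HH_1 (A)_c$ are liftable.
\end{lem}
\emph{Proof.}
Let $T$ be the torsion submodule of $HH_0 (\mc H)_c$. By \eqref{eq:bock} we have to show that $T = 0$. It is finitely generated over the centre, so it has a finite
filtration whose subquotients embed in the kernel of $r$. Hence $T / rT$ has support of dimension less than $e$. It embeds in $HH_0 (A)_c$, which is a direct sum of
domains $\mc O(\mf t^g)^{Z_G (g)}$, each finite over $\mc O(\mf t)^G$. So it lies in the summands with $\mf t^g = 0$, which have degree zero.

If $T \neq 0$, it thus contains a nonzero element of degree zero, that is, a nonzero element of $HH_0 (\C[G])$. This vanishes in $HH_0 (\mh H)$, so it has trace zero on every finite dimensional
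$\mh H$-module. That contradicts the second hypothesis. $\qquad \Box$
\\[2mm]

Let $W$ be a real reflection group with simple roots $\Pi$, let $\delta$ be a diagram automorphism and $g \in G = W \rtimes \langle \delta \rangle$. The group $P_g$ is the isotropy group of a
generic real vector $v \in \mf t^g$. After conjugation $v$ is dominant. Then $w \delta^j$ fixes $v$ only if $w$ and $\delta^j$ both do, so
\begin{equation}\label{eq:stab}
P_g = W_P \rtimes \langle \delta \rangle_v \quad \text{for some } P \subset \Pi .
\end{equation}

\begin{lem}\label{lem:inv}
Let $G = W \rtimes \langle \delta \rangle$, where $\delta = 1$, or $W$ is simply laced and $\delta^2 = 1$. If the support of $\kappa$ lies in $W$, all classes are liftable.
\end{lem}
\emph{Proof.}
First we show that every $g \in G$ is conjugate to $g^{-1}$ in $P_g$. For elements of a finite Coxeter group this is \cite[Corollary 3.2.14]{GePf}. By \eqref{eq:stab} it remains to
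show that $g \in W_P \delta$ is $W_P$-conjugate to $g^{-1}$, and we may assume that $\delta$ is transitive on the components of $P$. If there are two, $g$ is conjugate to an element $(w,1) \delta$. Its
inverse is conjugate to $(w^{-1},1) \delta$, and hence to $g$. If there is one, either $\delta$ acts on $W_P$ as conjugation by $1$ or by the longest element, and $W_P \rtimes \langle \delta \rangle$ is the product of $W_P$ and a central
involution, or $W_P \rtimes \langle \delta \rangle$ is a Coxeter group of type $B$. In both cases $g$ is conjugate to $g^{-1}$. Multiplying the conjugating element by $g$ if necessary, we find it in $W_P$.

An element $g$ of the support is a rotation in a dihedral parabolic subgroup of $W$. A reflection in that subgroup inverts $g$, so $\kappa_{g^{-1}} = -\kappa_g$. Consequently $x^\bullet = x$,
$g^\bullet = g^{-1}$ defines a $\C[r]$-linear anti-involution of $\mc H$. By \cite[5.2.1]{Lod}
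\[
\iota (a_0 \otimes a_1 \otimes \cdots \otimes a_n) = (-1)^{n(n+1)/2} \, a_0^\bullet \otimes a_n^\bullet \otimes \cdots \otimes a_1^\bullet
\]
is an involution of the Hochschild complex. It sends the cycle \eqref{eq:cycle} to $(-1)^n$ times the same cycle with $g^{-1}$ in place of $g$. Conjugation by an element of $P_g$ turns $g^{-1}$ into $g$,
fixes $f$ and the $x_i$, and acts trivially on homology. So $\iota = (-1)^n$ on $HH_n (A)$.

By \eqref{eq:bock} and the graded Nakayama lemma, $\iota = (-1)^n$ on $HH_n (\mc H)$ as well. The map $HH_n (A) \to HH_{n-1}(\mc H)$ commutes with $\iota$, so it is zero. $\qquad \Box$

\begin{thm}\label{thm:flat}
Let $\kappa$ be of reflection type. Then $HH_* (\mc H)$ is torsion-free over $\C[r]$, and
\[
\mr{gr} \, HH_n (\mh H) \cong HH_n (A), \qquad \mr{gr} \, HC_n (\mh H) \cong HC_n (A), \qquad HP_n (\mh H) \cong HP_n (\C[G]) ,
\]
where the last isomorphism is induced by the inclusion of $\C[G]$.
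\end{thm}
\emph{Proof.}
Let $N$ be as in Lemma \ref{lem:product} and let $\mc H_N$ be its Rees algebra. The algebra $\mc H$ is a crossed product of $\mc H_N$ with $G/N$, so by \cite{Lor}
\[
HH_* (\mc H) = \Big( \bigoplus\nolimits_{\gamma \in G/N} H_* (\mc H_N , \mc H_N \gamma) \Big)^{G/N} .
\]
Over $\C[r]$, $\mc H_N$ is the tensor product of the Rees algebras $\mc H_i$ of the $(N_i, \mf t_i)$ and an undeformed polynomial algebra. An orbit of $\gamma$ on the factors, of length $l$ and containing $\mc H_i$,
contributes a complex with homology $H_* (\mc H_i, \mc H_i \gamma^l)$. Indeed, both are computed by the cyclic derived tensor product of $l$ twisted bimodules.

By the K\"unneth formula it suffices to treat one irreducible factor $W = N_i$ and one $\gamma \in GL(\mf t_i)$. As $\gamma$ acts trivially on the twisted homology, that is the summand of the coset $W \gamma$ in the homology for the
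group $\langle W, \gamma \rangle$. So let $G = \langle W, \gamma \rangle$. We must lift the sectors of the elements of $W \gamma$.

\emph{Rank two.} Away from the origin all isotropy groups are generated by reflections. There the invariant 1-forms on $\mf t$ are generated by the $df$ with $f \in \mc O(\mf t)^G$. The other sectors are liftable by
Lemma \ref{lem:forms}.a. By Proposition \ref{prop:small} and Lemma \ref{lem:trace}, with $c = G$ and $e = 1$, all of $HH_1 (A)$ is liftable. Finally $HH_2 (A) = d \, HH_1 (A)$.

\emph{Real groups of rank at least three.} In view of Lemmas \ref{lem:list} and \ref{lem:inv}, only triality and the twisted cosets of $F_4$ remain. We claim that for $g$ in such a coset, either $\dim \mf t^g \leq 1$ or $\mf t^g$ contains a
$W$-regular vector. For $g \in W \delta$, \eqref{eq:stab} bounds $\dim \mf t^g$ by the number of $\delta$-orbits in $\Pi \setminus P$. There are two orbits in $\Pi$, so $\dim \mf t^g \geq 2$ forces $P = \emptyset$.
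For $g \in i W \delta$, the space $\mf t^g$ is a non-real eigenspace of a real transformation. If $\dim \mf t^g \geq 2$, then $\mf t^g$ and its complex conjugate span $\mf t$, so $\mf t^g$ lies in no real hyperplane. This proves the claim.

If $\mf t^g$ contains a regular vector, Springer's theorem \cite[Theorem 6.4]{Spr} says that $Z_W (g)$ acts on $\mf t^g$ as a reflection group, whose invariants are restrictions of $\gamma$-fixed $W$-invariants.
So Lemma \ref{lem:forms} applies in either case.

\emph{The groups $G_{24}$ and $G(m,m,3)$, untwisted.} All rank two parabolic subgroups are dihedral. An element of determinant one is the identity or has $\dim \mf t^g \leq 1$, so Lemma \ref{lem:forms} covers its sector.
An element of determinant $-1$ is a reflection $s$ or has $\mf t^g = 0$. The finite map $\mf t^s \to \mf t / G$ is generically unramified. By Lemma \ref{lem:forms}, the invariant 1-forms on $\mf t^s$ modulo the liftable ones therefore have support
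of dimension at most one. Now apply Proposition \ref{prop:small} and Lemma \ref{lem:trace} with $e = 2$. The 2-forms on $\mf t^s$ are exact, hence liftable too.

\emph{The coset $-G(m,m,3)$.} An element of this coset has $\dim \mf t^g \leq 1$, unless $m$ is even and it is conjugate to $\diag (1,1,-1)$. The centralizer of that matrix acts on its fixed plane as $G(m,1,2)$. The basic invariants
$x_1^m + x_2^m$ and $x_1^m x_2^m$ are restrictions of symmetric functions of $x_1^m, x_2^m, x_3^m$. So Lemma \ref{lem:forms} applies. This case and the previous one exhaust Lemma \ref{lem:list}.b and c.

We have shown that $HH_* (\mc H)$ is torsion-free. In positive degrees of the grading, the periodicity operator on $HC_* (A)$ vanishes \cite[4.1.13]{Lod}, so there $HH_n (A) \to HC_n (A)$ is onto.
The degree zero part of $HC_n (A)$ is $HC_n (\C[G])$. Hence all of $HC_n (A)$ is liftable, and the analogues of \eqref{eq:rees} and \eqref{eq:bock} give the result for $HC_n$. For $n > \dim \mf t$ we obtain $HH_n (\mh H) = 0$ and
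$HC_n (\mh H) \cong HC_n (\C[G])$, which gives the result for $HP_*$. $\qquad \Box$

\begin{prop}\label{prop:converse}
Suppose that $\kappa$ is not of reflection type.
\begin{description}
\item[a)] In some degree, $\mr{gr} \, HH_0 (\mh H)$ has smaller dimension than $HH_0 (A)$.
\item[b)] For some parabolic subgroup $P$, the finite dimensional $\mh H_\kappa (P)$-modules do not span $R(P) \otimes_\Z \Q$.
\end{description}
\end{prop}
\emph{Proof.}
There is an $h$ with $\kappa_h \neq 0$ and $P := P_h \subset SL(\mf t)$, where possibly $h = 1$ and $P = \{1\}$. We can choose $x,y \in \mf t^*$ such that $x \wedge y$ is $P$-invariant and $\kappa_h (x,y) \neq 0$.

a) Take $\nu \in \mf t^h$ with $G_\nu = P$. By interpolation and averaging, there is a $G$-invariant polynomial form $\omega = \sum_i f_i \, dx_i$ with the same 1-jet at $\nu$ as $x \, dy - y \, dx$. Lift the $f_i$ to $\mc H$ and write
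$\sum_i [f_i, x_i] = r^2 c$. The image of $c$ in \eqref{eq:HH} has as $g$-component the contraction of $d \omega$ with $\kappa_g$, restricted to $\mf t^g$. For $g = h$ this is nonzero at $\nu$. So $c$ is a torsion element of $HH_0 (\mc H)$
with nonzero image in $HH_0 (A)$. Now use \eqref{eq:rees}.

b) In $\mh H_\kappa (P)$ the commutator $[x,y]$ is a nonzero central element of $\C[P]$. It has trace zero on all finite dimensional modules, but not on all representations of $P$. $\qquad \Box$

\section{Families of modules}

We begin with two standard observations. In both, $H$ is a $\C$-algebra which is a finite module over a finitely generated central subalgebra $Z$.

\begin{lem}\label{lem:closed}
Let $Y$ be a connected component of the variety of $n$-dimensional $H$-modules on which $Z$ acts by scalars. Then the image of $Y$ in $\mr{Spec}(Z)$ is closed.
\end{lem}
\emph{Proof.}
Let $x$ be in the closure of the image. There is a $\C((t))$-point of $Y$ on which $Z$ acts through $\C[[t]]$, with special point $x$. As $H$ is finite over $Z$, it stabilizes a $\C[[t]]$-lattice in this module.
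Since $Y$ is stable under $GL_n$, the reduction of the lattice is a point of $Y$ over $x$. $\qquad \Box$

\begin{lem}\label{lem:dens}
A linear combination of idempotents of $H$ which has trace zero on all simple modules vanishes in $HH_0 (H)$.
\end{lem}
\emph{Proof.}
Let $\mf p \subset Z$ be a maximal ideal. For the finite dimensional algebra $H / \mf p^j H$, the ranks on the simple modules determine a class in $K_0 \otimes_\Z \C$. So our element vanishes in
$HH_0 (H / \mf p^j H) = HH_0 (H) / \mf p^j HH_0 (H)$, for all $\mf p$ and $j$. Since $HH_0 (H)$ is finite over $Z$, Krull's intersection theorem shows that it is zero. $\qquad \Box$

\begin{thm}\label{thm:res}
Let $\kappa$ be of reflection type. Then restriction is an isomorphism
\[
\pi_0 R(\mh H) \otimes_\Z \Q \longrightarrow R(G) \otimes_\Z \Q .
\]
\end{thm}
\emph{Proof.}
It suffices to show that the transpose, from $HH_0 (\C[G])$ to the space of complex linear forms on $\pi_0 R(\mh H)$, is bijective. By Theorem \ref{thm:flat} and \eqref{eq:rees}, $HH_0 (\C[G])$ embeds in $HH_0 (\mh H)$. It is spanned by
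idempotents, so Lemmas \ref{lem:centre} and \ref{lem:dens} give the injectivity.

Let $\phi$ be a linear form on $\pi_0 R(\mh H)$. Let $Z$ be the centre of $\mh H$ and $X = \mr{Spec}(Z)$. For $U$ affine and \'etale over $X$ we write $\mh H_U = \mh H \otimes_Z \mc O(U)$. Then
\begin{equation}\label{eq:etale}
HH_n (\mh H_U) = HH_n (\mh H) \otimes_Z \mc O(U) .
\end{equation}
As in the commutative case \cite{WeGe}, this holds because $\mc O(U)$ is flat over $Z$ and the diagonal is open and closed in $U \times_X U$.

Fix a closed point $x \in X$. Idempotents lift in finite algebras over a henselian local ring. So there is an \'etale neighbourhood $(U,u)$ of $x$ with, for each simple module $L$ over $x$, an idempotent $e_L \in \mh H_U$
which has rank one on $L$ and rank zero on the other simple modules over $u$. Put $h_U = \sum_L \phi (L) e_L$. The function $\phi (M) - \mr{tr}(h_U, M)$ of an $\mh H_U$-module $M$ is constant in connected families, and it vanishes on modules over $u$.
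Simple modules have bounded dimension. By Lemma \ref{lem:closed} we can therefore shrink $U$ so that this function vanishes on all simple $\mh H_U$-modules.

Cover $X$ by finitely many such $U$. By Lemma \ref{lem:dens} the classes of $h_U$ and $h_{U'}$ agree on $U \times_X U'$. By \eqref{eq:etale} and faithfully flat descent they come from a class $h \in HH_0 (\mh H)$, and $\phi = \mr{tr}(h, \cdot)$.
Connes' operator kills the class of an idempotent. So $Bh$ vanishes in each $HH_1 (\mh H_U)$, and \eqref{eq:etale} shows that $Bh = 0$.

Suppose $h \neq 0$, and lift it to a homogeneous element $\tilde h \in HH_0 (\mc H)$ which is not divisible by $r$. Then $B \tilde h$ is homogeneous and vanishes modulo $r - 1$. Since $HH_1 (\mc H)$ is torsion-free, $B \tilde h = 0$.
The image of $\tilde h$ in $HH_0 (A)$ is thus a nonzero homogeneous function with differential zero on every $\mf t^g$. Hence $\tilde h$ has degree zero, which means that $h$ comes from $\C[G]$. $\qquad \Box$
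\\[2mm]

Theorem \ref{thm:res} applies to each $\mh H_\kappa (P)$, and $\pi_0 R(\mh H)$ is spanned by simple modules. Together with Theorem \ref{thm:flat} and Proposition \ref{prop:converse}, this proves Theorem \ref{thm:0.1}.

\section{Tempered modules and integral bases}

Let $W$ be a real reflection group with $\mf t^W = 0$, and let $\mh H(k)$ be Lusztig's algebra with real parameters $k$. It is isomorphic to an algebra $\mh H_{\kappa^0}$, by a map which is the identity on $\C[W]$
\cite[Section 3]{RaSh}. We use the terminology of \cite[Section 5]{Sol1}. Thus $P \subset \Pi$ gives a decomposition $\mf t = \mf t_P \oplus \mf t^P$ and a subalgebra $\mh H^P = \mh H_P \otimes S(\mf t^{P*})$. A module is
tempered if the real parts of its weights are nonpositive combinations of the simple coroots. It is discrete series if it is irreducible and all these coefficients are negative.

An element $w \in W$ is elliptic if $\mf t^w = 0$, and a module is elliptic if its $W$-character is nonzero on some elliptic element. Let $\overline R (W)$ be the quotient of $R(W)$ by the span of the representations induced from proper parabolic subgroups.
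The integral form $\sum_i (-1)^i \dim \Hom_W (\Lambda^i \mf t^* \otimes \sigma, \tau)$ depends only on the character values at elliptic elements, and is positive definite on $\overline R (W) \otimes_\Z \Q$.
Chan \cite[Theorem 1.2 and Section 8]{Cha2} proved, also for noncrystallographic $W$, that
\begin{equation}\label{eq:chan}
\parbox{0.85\textwidth}{$\Ext^i (\delta, \delta) = 0$ for $i > 0$ if $\delta$ is discrete series, and the discrete series are orthonormal for this form.}
\end{equation}

\begin{prop}\label{prop:transport}
Let $\delta$ be a discrete series representation of $\mh H_P$. Then $\tau = \Ind_{W_P}^W \delta$ extends to $\mh H_\kappa$ for every parameter $\kappa$.
\end{prop}
\emph{Proof.}
Put $d = \dim \mf t^P$. Lift the basic invariants of $W$ to central elements $z_1, \ldots, z_n$ of $\mh H_{\mc K}$. Let $\mc Y \subset \mc K \times \C^n$ be the set of central characters of those $\mh H_{\mc K}$-modules which restrict to $\tau$
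and on which $\mc O(\mc K)$ and the $z_i$ act by scalars. By Lemma \ref{lem:closed} it is closed, and it is a cone for the grading. We must show that it maps onto $\mc K$.

First we claim that
\begin{equation}\label{eq:dim}
\dim \mc Y \geq \dim \mc K + d .
\end{equation}
Consider the $\mh H(k)$-module $M = \Ind_{\mh H^P}^{\mh H(k)} (\delta \otimes \C_\nu)$ for generic $\nu \in \mf t^P$. The generalized $\nu$-eigenspace of $S(\mf t^{P*})$ in $M$ is $\delta \otimes \C_\nu$. So Frobenius reciprocity and
\eqref{eq:chan} give an isomorphism of algebras $\Ext^*_{\mh H(k)}(M,M) \cong \Lambda^* \mf t^P$. Let $Z = \C[z_1, \ldots, z_n]$ be the centre of $\mh H(k)$. The restriction map
\[
\Ext^*_{\mh H(k)} (M,M) \to \Ext^*_Z (M,M) = \Lambda^* \C^n \otimes \mr{End}_\C (M)
\]
is multiplicative. In degree one it is the derivative of the central character with respect to $\nu$. That is injective, because the central character is a finite map on $\mf t^P$ and $\nu$ is generic. Hence the restriction map is injective in degree two as well.

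Now deform $M$ as an $\mh H_{\mc K}$-module over a local Artin ring. As $\mr{End}_{\mh H(k)}(M) = \C$, the $z_i$ act by scalars on any deformation. So there is no obstruction to extending it further as a module over $\mc O(\mc K)[z_1, \ldots, z_n]$.
By the above injectivity, there is then no obstruction for $\mh H_{\mc K}$ either. The deformation space of $M$ is therefore smooth over $\mc K$, of relative dimension $d$. Its map to $\mc K \times \C^n$ is an immersion with image in $\mc Y$, which proves \eqref{eq:dim}.

On the elliptic elements of $W_P$, the character of $\tau$ is a sum of characters of discrete series representations of $\mh H_P$, namely the twists of $\delta$ by the $w \in W$ with $w(P) = P$. By \eqref{eq:chan} it is nonzero at some such element $g$.
If an $A$-module with central character $W \mu$ restricts to $\tau$, then $\tau$ is induced from $W_\mu$, so $\mu \in W \mf t^g = W \mf t^P$. Hence the fibre of $\mc Y$ over $\kappa = 0$ has dimension at most $d$.

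Choose homogeneous $f_1, \ldots, f_d \in \C[z_1, \ldots, z_n]$ whose only common zero on this fibre is the origin. By the graded Nakayama lemma $(\kappa, f_1, \ldots, f_d) : \mc Y \to \mc K \times \C^d$ is finite. By \eqref{eq:dim} it is surjective. $\qquad \Box$
\\[2mm]

The next two lemmas concern only Lusztig's algebras. They hold for a product of groups as soon as they hold for the factors.

\begin{lem}\label{lem:ds}
Let $W$ have type $A_n, B_n, F_4, I_2 (5), H_3$ or $H_4$, and let $k$ be positive and generic. Then the discrete series span $\overline R (W) \otimes_\Z \Q$.
\end{lem}
\emph{Proof.}
By \eqref{eq:chan} this says that there are as many discrete series as elliptic conjugacy classes. For the crystallographic types see \cite[Section 7]{OpSo}, and for $I_2 (5)$ see \cite{KrRa}.
Let $W$ be $H_3$ or $H_4$. We may assume that $k = 1$ and that all roots have square length two.

By the Langlands classification \cite[Section 2]{KrRa}, the Grothendieck group of $\mh H(k)$ is spanned by irreducible tempered modules and properly induced modules. In view of Theorem \ref{thm:res}, it suffices to show that an irreducible, tempered,
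elliptic module $M$ is discrete series.

The central character $W \lambda$ of an irreducible elliptic module is real. Otherwise the module is induced from the weight spaces whose imaginary part is the dominant conjugate of $\Im (\lambda)$, compare \cite{BaMo}.
Take $P$ minimal such that $M$ has a weight in $\mf t_P$. The generalized weight spaces of the weights in $\mf t_P$ form an $\mh H_P$-module, whose irreducible submodules are discrete series by minimality. So $\lambda$ can be taken to be a
central character of a discrete series representation of $\mh H_P$. We must exclude $P \neq \Pi$.

Let $\tilde W$ be the double cover of $W$ generated by the unit vectors $\tilde s_\alpha$ in the Clifford algebra, with $\tilde s_\alpha^2 = 1$, and put $\Omega = \frac12 (\sum_{\alpha > 0} \tilde s_\alpha)^2$. On the tensor product of $M$ with a spin module,
the Dirac operator has square $\pm (\Omega - \inp{\lambda}{\lambda})$, see \cite{BCT,Cha1}. For an elliptic module it has nonzero index \cite{CiTr}, so it is not invertible. Thus $\inp{\lambda}{\lambda}$ is an eigenvalue of $\Omega$ on a genuine irreducible
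representation $\chi$ of the even part of $\tilde W$. The same applies to the discrete series of $\mh H_P$.

Group the terms of $\Omega$ by the root planes. The eigenvalue is found to be
\[
\tfrac12 |R^+| + \big( n_3 \, \chi (t_3) + n_5 \, (3 \chi (t_5) + \chi (t_5^2)) \big) / \chi (1) .
\]
Here $n_m$ is the number of parabolic subsystems $I_2 (m)$, and $t_m$ is the lift of a rotation over $2 \pi / m$ with eigenvalues $e^{\pm \pi i / m}$ on the spin module.
The triple $(|R^+|, n_3, n_5)$ is $(15,10,6)$ for $H_3$ and $(60,200,72)$ for $H_4$. For $H_3$ the even part of $\tilde W$ is the binary icosahedral group. With $\varphi = (1 + \sqrt 5)/2$, its characters take the values
\[
\begin{array}{c|ccccc|cccc}
 & 1 & 3 & 3' & 4 & 5 & 2 & 2' & 4' & 6 \\ \hline
t_3 & 1 & 0 & 0 & 1 & -1 & 1 & 1 & -1 & 0 \\
t_5 & 1 & \varphi & 1-\varphi & -1 & 0 & \varphi & 1-\varphi & 1 & -1 \\
t_5^2 & 1 & 1-\varphi & \varphi & -1 & 0 & \varphi-1 & -\varphi & -1 & 1
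\end{array}
\]
The last four are genuine. They give the eigenvalues
\begin{equation}\label{eq:H3}
\tfrac{19}{2} + 12 \varphi , \quad \tfrac{43}{2} - 12 \varphi , \quad 8 , \quad \tfrac{11}{2} .
\end{equation}
For $H_4$ the even part is the square of the binary icosahedral group, with $t_m$ embedded diagonally up to conjugacy. The genuine characters are the products of one of the first five with one of the last four. They give the following eigenvalues, see also \cite{Cha1}:
\[
\begin{array}{c|cccc}
 & 2 & 2' & 4' & 6 \\ \hline
1 & 94 + 144 \varphi & 238 - 144 \varphi & 16 & 6 \\
3 & 42 + 48 \varphi & 6 & 24 + 24 \varphi & 34 - 16 \varphi \\
3' & 6 & 90 - 48 \varphi & 48 - 24 \varphi & 18 + 16 \varphi \\
4 & 64 - 36 \varphi & 28 + 36 \varphi & 17/2 & 36 \\
5 & 10 & 10 & 40 & 30
\end{array}
\]
For $I_2 (5)$ the eigenvalues are $2 + 2 \varphi$, $4 - 2 \varphi$ and $\frac12$. The unique discrete series of $A_1, A_2, A_3$ have $\inp{\lambda}{\lambda} = \frac12, 2, 5$. So the proper subsets $P$ not of type $H_3$ can only give
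\[
0, \;\; \tfrac12, \;\; 1, \;\; 2, \;\; \tfrac52, \;\; 5, \;\; 2 + 2 \varphi, \;\; 4 - 2 \varphi, \;\; \tfrac52 + 2 \varphi, \;\; \tfrac92 - 2 \varphi .
\]
This list, the list \eqref{eq:H3} and the table for $H_4$ are pairwise disjoint. Hence $P = \Pi$. $\qquad \Box$

\begin{lem}\label{lem:torsion}
For the groups in Lemma \ref{lem:ds}, $\overline R (W)$ is torsion-free.
\end{lem}
\emph{Proof.}
For Weyl groups this is proved in \cite[\S 1.1]{Sol2}. For $I_2 (5)$, with twodimensional representations $\rho_1$ and $\rho_2$, we divide by the span of $1 + \rho_1 + \rho_2$ and $\det + \rho_1 + \rho_2$, which is a direct summand.

Let $W$ be $H_3$ or $H_4$, acting on the real vector space $\mf a$. The group $K^1_W (\mf a)$ is torsion-free, being a $K$-group of a finite dimensional graded semisimple algebra \cite{Kar}. Its complexification is
$(\bigoplus_w H_c^{odd}(\mf a^w))^W$, which is zero because $-1 \in W$. So $K^1_W (\mf a) = 0$.

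Filtering $\mf a$ by the dimensions of the faces of the Weyl chambers gives a spectral sequence with $E_1^p = \bigoplus_{|\Pi \setminus P| = p} R(W_P)$. The first differential is a signed sum of restriction maps, and only odd differentials occur.
We have $E_2^p = 0$ for $p \geq 4$, since in rank four the restriction from a group of order two to the trivial group is onto. Hence $E_2^1 = E_\infty^1 = 0$. The image of $R(W) \to E_1^1$ is thus the kernel of a map between free abelian groups, so it is saturated.
The transpose of this map is induction, up to signs, and its image is saturated too. $\qquad \Box$

\begin{thm}\label{thm:basis}
Let $W$ be a complex reflection group with $\mf t^W = 0$.
\begin{description}
\item[a)] $R(W)$ has a $\Z$-basis $\mc B$ consisting of representations which extend to $\mh H_\kappa$ for every parameter $\kappa$.
\item[b)] If $W$ is real, irreducible and of rank at least three, then $\mc B$ can be taken to consist of restrictions of tempered $\mh H(k)$-modules with real central character, for suitable positive $k$.
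\end{description}
\end{thm}
\emph{Proof.}
Each $P_g$ with $g$ in the support lies in one irreducible factor of $W$. So $\mh H_\kappa$ is a tensor product, and we may assume that $W$ is irreducible. If $\mc K = 0$, take $\mc B = \mr{Irr}(W)$. The remaining groups which have rank two or are non-real are covered by
Lemma \ref{lem:list} and Proposition \ref{prop:small}.

In the simply laced types, every $\mh H_\kappa$ with $\kappa \neq 0$ is isomorphic to $\mh H(1)$ by a rescaling of $\mf t^*$. By Springer theory the irreducible tempered $\mh H(1)$-modules with real central character restrict to a unitriangular basis of $R(W)$,
see \cite[\S 6]{Sol3}. For $\kappa = 0$ every representation extends.

Let $W$ be $B_n, F_4, H_3$ or $H_4$, and take $k$ positive and generic. The irreducible factors of all $W_P$ occur in Lemma \ref{lem:ds}. By that lemma, Lemma \ref{lem:torsion} and \eqref{eq:chan}, the discrete series of $\mh H_P$ are an orthonormal set of full rank in the
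integral lattice $\overline R (W_P)$. Hence they form a $\Z$-basis of it. By induction on the rank, the representations $\Ind_{W_P}^W \delta$ span $R(W)$.

Let $\mc B$ consist of one of these for each $W$-association class of pairs $(P,\delta)$. Every element of $W$ is elliptic in a unique parabolic subgroup. So the number of conjugacy classes of $W$ is the sum, over the association classes of $P$, of the dimension of the
invariants of $\{ w \in W : w(P) = P \}$ in $\overline R (W_P) \otimes_\Z \Q$. This group permutes the basis of discrete series, so the sum equals $|\mc B|$. Thus $\mc B$ is a $\Z$-basis.

Its members are the restrictions of the modules $\Ind_{\mh H^P}^{\mh H(k)} (\delta \otimes \C_0)$. These are tempered, and their central characters are real because $\delta$ is elliptic. By Proposition \ref{prop:transport} they extend to every $\mh H_\kappa$. $\qquad \Box$
\\[2mm]

Suppose that $\mc B = \{ \tau_\rho \}$ is unitriangular, as it is in Proposition \ref{prop:small} and in the simply laced types. An extension of $\tau_\rho$ to $\mh H_\kappa$ has exactly one composition factor containing $\rho$. These factors form a unitriangular
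$\Z$-basis of $R(W)$ consisting of simple $\mh H_\kappa$-modules. This is the Springer correspondence mentioned in the introduction.

\end{document}
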